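# A short proof of the local functional equations for nilpotent quiver representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Voll proved that the generic local zeta functions of a homogeneous nilpotent quiver representation satisfy a functional equation under inversion of the prime. We give a short proof of their theorem in full generality. A reflection identity writes the zeta function as a single integral over a product of general linear groups. The classical computation of Denef and Meuser then applies directly, and gives a formula in which every term satisfies the functional equation.

## 1. Introduction

### 1.1. The theorem

Let $k$ be a number field with ring of integers $\mathcal O$. Let $V$ be an $\mathcal O$-representation of a finite quiver with vertex set $Q_0$; loops and oriented cycles are allowed. Thus $V$ consists of a free $\mathcal O$-module $L_a$ of rank $n_a$ for each $a\in Q_0$, and a linear map for each arrow. Put $L=\bigoplus_a L_a$ and $n=\sum_a n_a$. We exclude the trivial case $n=0$.

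Extend the arrow maps by zero to endomorphisms of $L$, acting on the left, and let $\mathcal E$ be the non-unital algebra they generate. Define
$$Z_0=0,\qquad Z_{i+1}=\{v\in L:\mathcal Ev\subseteq Z_i\}.$$
We assume that $V$ is *nilpotent* of class $c$, so that $c$ is the least integer with $Z_c=L$. Put
$$N_{a,i}=\operatorname{rk}\bigl(L_a/(L_a\cap Z_i)\bigr).$$

Call $V$ *homogeneous* if there are decompositions $L_a=\bigoplus_{j=1}^cL_{a,j}$ into free submodules, and generators $C_1,\dots,C_d$ of $\mathcal E$, such that
$$Z_i=\bigoplus_{j>c-i}L^{(j)}\qquad\text{and}\qquad C_lL^{(j)}\subseteq L^{(j+1)}\tag{1}$$
for all $i,j,l$. Here $L^{(j)}=\bigoplus_aL_{a,j}$ and $L^{(c+1)}=0$. These are Assumption 1.3 and Condition 1.5 of [LV].

Let $\mathfrak o$ be a compact discrete valuation ring that is an $\mathcal O$-algebra, with residue field $\mathbb F_q$. The zeta function of $V(\mathfrak o)=V\otimes_{\mathcal O}\mathfrak o$ is
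$$\zeta_{V(\mathfrak o)}(\mathbf s)=\sum_{(\Lambda_a)}\ \prod_{a\in Q_0}|L_a\otimes\mathfrak o:\Lambda_a|^{-s_a},$$
summed over the subrepresentations of finite index. It is a power series in the variables $t_a=q^{-s_a}$. Throughout, we write
$$\sigma=\sum_{a\in Q_0}s_a\sum_{i=0}^{c-1}N_{a,i}.$$

**Theorem** (Lee–Voll [LV, Theorem 1.7 and Corollary 1.8]). *Let $V$ be nilpotent and homogeneous. There is an integer $M\ge1$ such that, for every compact discrete valuation ring $\mathfrak o$ that is an $\mathcal O[1/M]$-algebra,*
$$\zeta_{V(\mathfrak o)}(\mathbf s)\big|_{q\to q^{-1}}=(-1)^n\,q^{\sum_a\binom{n_a}2-\sigma}\,\zeta_{V(\mathfrak o)}(\mathbf s).$$

We call such rings $\mathfrak o$ *good*. During the proof, $M$ is replaced by a multiple finitely many times. For each prime $\mathfrak p\nmid M$, the good rings include all finite extensions of $\mathcal O_{\mathfrak p}$, ramified or not, and the power series rings over their residue fields. Our $q$ is the $q^f$ of [LV]. The univariate statement in [LV] is the case where all $s_a$ are equal.

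### 1.2. The meaning of $q\to q^{-1}$

We use the definition in [LV, Remark 1.10]. A *formula of Denef type* is an identity
$$\zeta_{V(\mathfrak o)}(\mathbf s)=\sum_i|X_i(\mathbb F_q)|\,W_i(q,\mathbf t),$$
with finitely many terms, valid for all good $\mathfrak o$. The $X_i$ are smooth projective $\mathcal O[1/M]$-schemes. The $W_i$ are rational functions over $\mathbb Q$ whose denominators divide products of nonzero binomials $1-q^\alpha\mathbf t^\beta$. We prove below that such a formula exists.

If $\mathbb F_q$ has degree $f$ over $\mathcal O/\mathfrak p$, then $|X_i(\mathbb F_q)|$ is an alternating sum of $f$-th powers of Frobenius eigenvalues. The operation $q\to q^{-1}$ inverts these eigenvalues, $q$, and all $t_a$. For $X$ smooth and projective of pure dimension $\delta$ over $\mathcal O/\mathfrak p$, Poincaré duality [Del, §2] gives
$$|X(\mathbb F_q)|\,\big|_{q\to q^{-1}}=q^{-\delta}\,|X(\mathbb F_q)|.\tag{2}$$

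The operation does not depend on the chosen formula (cf. [Ro]). Indeed, fix $\mathfrak p$ and clear denominators in the difference of two formulae. The result is a finite sum $\sum_\lambda c_\lambda(\mathbf t)\lambda^f$, with distinct nonzero $\lambda$, that vanishes for all $f\ge1$. By Vandermonde's determinant every $c_\lambda$ is zero. So the sum also vanishes after the substitution $(f,\mathbf t)\mapsto(-f,\mathbf t^{-1})$.

### 1.3. Previous work

Denef and Meuser [DM] proved a functional equation for Igusa's zeta function of a homogeneous polynomial. Voll [V1] developed a general method that gives functional equations for subring zeta functions, and for ideal zeta functions in nilpotency class two. In [V2] he proved the Theorem for quivers with one vertex. Lee and Voll [LV, §§4–5] proved the general case by extending both papers.

I know of no other proof of the general case. Later related work includes an application of the same method to cotype zeta functions [LL], and explicit formulae for certain representations of forest quivers [LMV].

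The proof in [LV] groups lattices into homothety classes, and these into "$\delta$-classes". It introduces two weight functions and computes them from Smith normal forms. This gives a family of integrals, indexed by tuples of subsets, which are analysed on products of flag varieties using resolution of singularities. A reciprocity theorem for polyhedral cones, together with Poincaré duality, relates these integrals to one another under $q\to q^{-1}$. They are then recombined using descent identities in symmetric groups.

### 1.4. What is new

The new contribution is the reduction in Section 2. We express the subrepresentation condition as one inequality $\|F(g)\|\le1$, where $F$ is homogeneous of degree one for a suitable scaling of $g$. Reflecting in $\|F(g)\|=1$ then removes the inequality altogether.

This makes all of the following unnecessary: Smith normal forms, lattice classes, flag varieties, cone reciprocity, the family of inversion relations, and symmetric group identities. Positive characteristic needs no transfer principle. The only deep inputs are (2) and Hironaka's theorem, both of which the earlier proof also uses. No result of [LV], [V1] or [V2] is used.

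Several ideas are borrowed. Counting subobjects by $p$-adic integration is standard [GSS]. Our scaling matrix is, up to a scalar, Voll's matrix $\delta$ from [V2]. The idea of also counting non-invariant lattices, with a penalty, is his as well. Lemma 1(a) plays the role of [LV, Lemma 5.9]. Proposition 3 is a variant of Denef's formula [Den], arranged as in [DM]; see [VZ] and [CT] for versions with tuples of functions and with compactifications. I claim no novelty for that proposition, but prove it in full.

## 2. The zeta function as an integral over the whole group

Choose bases of the $L_{a,j}$, so that $L=\mathcal O^n$. Let $G=\prod_a\mathrm{GL}_{n_a}$, viewed as the group of block diagonal matrices $g=(g_a)$. It is an open subscheme of $\mathbb A^m$, where $m=\sum_an_a^2$.

Let $P$ be the projection of $L=\bigoplus_jL^{(j)}$ onto $L^{(c)}$. The entries of the matrices
$$F(g)=\bigl(Pg,\ g^{-1}C_1g,\ \dots,\ g^{-1}C_dg\bigr)$$
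form a tuple of regular functions on $G$. Since $L^{(c)}=Z_1\neq0$, we have $Pg\ne0$, so $F$ vanishes nowhere.

For a good ring $\mathfrak o$, let $K$ be its fraction field and $\pi$ a uniformizer, with $|\pi|=q^{-1}$. Write $\|\cdot\|$ for the maximum absolute value of the entries of a tuple. Put
$$\chi(g)=\prod_a|\det g_a|^{s_a}.$$
Let $\gamma\in G(K)$ be the diagonal matrix that acts on $L^{(j)}$ as $\pi^{c+1-j}$.

**Lemma 1.** *For a suitable $M$, the following hold for all good $\mathfrak o$ and all $g\in G(K)$.*

(a) *The lattices $g_a\mathfrak o^{n_a}$ form a subrepresentation of $V(\mathfrak o)$ if and only if $\|F(g)\|\le1$.*

(b) *$F(\gamma g)=\pi F(g)$ and $\chi(\gamma g)=q^{-\sigma}\chi(g)$.*

*Proof.* (a) A *word* is a product of the matrices $C_l$; the empty word is the identity. By induction on $i$, the module $Z_i$ is the common kernel of the words of length $i$.

Suppose that $v\in L$ has a nonzero component $v_j\in L^{(j)}$. By (1), $v_j\notin Z_{c-j}$, so $wv_j\ne0$ for some word $w$ of length $c-j$. This word raises degrees by exactly $c-j$, so $Pwv=wv_j\neq0$.

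Hence the linear map $v\mapsto(Pwv)_w$, where $w$ runs over the words of length less than $c$, is injective. It therefore has a left inverse over $k$. That is, there are matrices $B_w\in\mathrm{Mat}_n(k)$ with
$$\sum_wB_wPw=\mathrm{Id}.\tag{3}$$
Choose $M$ so that all $B_w$ have entries in $\mathcal O[1/M]$.

Now put $\Lambda=g\mathfrak o^n=\bigoplus_ag_a\mathfrak o^{n_a}$. Since the $C_l$ generate $\mathcal E$, this is a subrepresentation exactly when
$$\Lambda\subseteq\mathfrak o^n\quad\text{and}\quad C_l\Lambda\subseteq\Lambda\ \text{ for all }l.$$
The inequality $\|F(g)\|\le1$ says that
$$P\Lambda\subseteq\mathfrak o^n\quad\text{and}\quad C_l\Lambda\subseteq\Lambda\ \text{ for all }l.$$
The first condition clearly implies the second. If the second holds and $v\in\Lambda$, then $Pwv\in\mathfrak o^n$ for every word $w$, so $v\in\mathfrak o^n$ by (3).

(b) We have $P\gamma=\pi P$, and (1) gives $\gamma^{-1}C_l\gamma=\pi C_l$. Hence $F(\gamma g)=\pi F(g)$. The valuation of $\det\gamma_a$ is
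$$\sum_{j=1}^c(c+1-j)\operatorname{rk}L_{a,j}=\sum_{i=0}^{c-1}\ \sum_{j\le c-i}\operatorname{rk}L_{a,j}=\sum_{i=0}^{c-1}N_{a,i},$$
so $\chi(\gamma)=q^{-\sigma}$. ∎

Let $dg$ be the additive Haar measure on $K^m$ that gives $\mathfrak o^m$ volume $1$. The volume of $G(\mathfrak o)$ is
$$\mu=\prod_a\prod_{i=1}^{n_a}(1-q^{-i}).$$
So $d^\times g=\mu^{-1}\prod_a|\det g_a|^{-n_a}\,dg$ is the Haar measure on $G(K)$ that gives $G(\mathfrak o)$ volume $1$.

**Lemma 2** (reflection). *For good $\mathfrak o$ and real $s_a\ge n_a$,*
$$\int_{G(K)}\chi(g)\,\max\bigl(1,\|F(g)\|\bigr)^{-2\sigma}\,d^\times g=(1+q^{-\sigma})\,\zeta_{V(\mathfrak o)}(\mathbf s)<\infty.$$

*Proof.* Tuples of full lattices in the spaces $K^{n_a}$ correspond to cosets $gG(\mathfrak o)$, each of volume $1$. If $g_a$ is integral, then $g_a\mathfrak o^{n_a}$ has index $|\det g_a|^{-1}$. So Lemma 1(a) gives
$$\zeta_{V(\mathfrak o)}(\mathbf s)=\int_{\|F(g)\|\le1}\chi(g)\,d^\times g.$$
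This is at most $\mu^{-1}$, because the domain lies in $\mathfrak o^m$ and $s_a\ge n_a$.

For $j\in\mathbb Z$, let $A_j$ be the integral of $\chi\,d^\times g$ over the shell $\|F(g)\|=q^{-j}$. These shells partition $G(K)$, and $\zeta_{V(\mathfrak o)}(\mathbf s)=\sum_{j\ge0}A_j$. By Lemma 1(b), the substitution $g\mapsto\gamma g$ gives
$$A_{j+1}=q^{-\sigma}A_j.$$
For $j\ge1$, the shell $\|F(g)\|=q^j$ therefore contributes $q^{-2j\sigma}A_{-j}=A_j$ to the integral in the statement. That integral thus equals
$$\sum_{j\ge0}A_j+\sum_{j\ge1}A_j=(1+q^{-\sigma})\sum_{j\ge0}A_j.\qquad∎$$

## 3. Evaluating integrals over the whole group

We use resolution of singularities in the following form [Hi]; see also [Ko, Chapter 3].

> Let $X$ be a projective variety over a field of characteristic zero, and let $X^\circ\subseteq X$ be a smooth dense open subset. There are a smooth projective variety $Y$ and a birational morphism $Y\to X$, which is an isomorphism over $X^\circ$, such that $Y\setminus X^\circ$ is a divisor with simple normal crossings.

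**Proposition 3.** *Let $\Phi_1,\dots,\Phi_r$ be finite tuples of regular functions on $G_k$, each without a common zero over $\bar k$. For a suitable $M$ there exist*

- *a finite set $T$,*
- *affine-linear functions $\ell_e:\mathbb R^r\to\mathbb R$ with integer coefficients, for $e\in T$,*
- *smooth projective $\mathcal O[1/M]$-schemes $E_S$, for $S\subseteq T$, each empty or of pure relative dimension $m-|S|$,*

*with the following property. Suppose that $u\in\mathbb R^r$ is such that*
$$I_{\mathfrak o}(u)=\int_{G(K)}\prod_{i=1}^r\|\Phi_i(g)\|^{u_i}\,dg$$
*is finite for all good $\mathfrak o$. Then $\ell_e(u)>0$ for all $e$, and for all good $\mathfrak o$,*
$$I_{\mathfrak o}(u)=q^{-m}\sum_{S\subseteq T}|E_S(\mathbb F_q)|\prod_{e\in S}\frac{q-q^{\ell_e(u)}}{q^{\ell_e(u)}-1}.$$

*Proof.* **Step 1: compactify.** Each $\Phi_i$ defines a morphism $[\Phi_i]$ from $G_k$ to a projective space $\mathbb P_i$. Apply Hironaka's theorem to the closure of their joint graph in $\mathbb P^m\times\prod_i\mathbb P_i$, taking for $X^\circ$ the graph itself. We obtain a smooth projective variety $Y\supseteq G_k$ to which every $[\Phi_i]$ extends, and whose boundary $Y\setminus G_k$ has simple normal crossings.

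Let $E_e$, for $e\in T$, be the irreducible components of the boundary. Put $E_S=\bigcap_{e\in S}E_e$, with $E_\varnothing=Y$. Each $E_S$ is smooth and projective, and is empty or of pure dimension $m-|S|$.

**Step 2: choose charts.** Cover $Y$ by finitely many affine open sets $U$, small enough that:

- there is an étale map $y=(y_1,\dots,y_m):U\to\mathbb A^m$ such that each $E_e$ meeting $U$ is cut out there by its own coordinate, denoted $y_e$;
- each $[\Phi_i]$ is given on $U$ by a tuple $\Psi_i$ of regular functions, one of which is $1$.

Let $\omega$ be the standard volume form on $\mathbb A^m$. On $U\cap G$, the tuple $\Phi_i$ is an invertible function times $\Psi_i$, and $\omega$ is an invertible function times $dy_1\wedge\dots\wedge dy_m$. The divisors of these functions on $U$ are supported on the boundary. Hence
$$\Phi_i=\varepsilon_i\Bigl(\prod_ey_e^{\alpha_{ei}}\Bigr)\Psi_i,\qquad\omega=\varepsilon\Bigl(\prod_ey_e^{\nu_e-1}\Bigr)dy_1\wedge\dots\wedge dy_m,\tag{4}$$
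where $\varepsilon_i,\varepsilon$ are units on $U$, and the products run over the components meeting $U$.

The integer $\alpha_{ei}$ is the least order along $E_e$ of an entry of $\Phi_i$, and $\nu_e-1$ is the order of $\omega$ along $E_e$. These integers may be negative, and they do not depend on $U$. Set
$$\ell_e(u)=\nu_e+\sum_i\alpha_{ei}u_i.$$

Only finitely many schemes, morphisms and identities have occurred. By spreading out [EGA, §§8 and 17.7], they are all defined over $\mathcal O[1/M]$ for a suitable $M$, and retain the stated properties there. In particular, over this ring the $E_S$ are smooth and projective of the stated dimensions, $G=Y\setminus\bigcup_eE_e$, and the étale charts cover $Y$ and satisfy (4).

**Step 3: integrate.** Let $\mathfrak o$ be good. Since $Y$ is projective, $G(K)\subseteq Y(K)=Y(\mathfrak o)$. We split the integral according to the reduction $b\in Y(\mathbb F_q)$ of a point. Fix $b$, choose a chart containing it, and put $T_b=\{e:b\in E_e\}$.

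By Hensel's lemma, $y$ is an analytic isomorphism from the set of points reducing to $b$ onto a coset of $(\pi\mathfrak o)^m$ in $\mathfrak o^m$. On this set,
$$|\varepsilon|=|\varepsilon_i|=\|\Psi_i\|=1.$$
The coordinates $y_e$ with $e\notin T_b$ have absolute value $1$. Those with $e\in T_b$ range over $\pi\mathfrak o$, and the point lies in $G(K)$ exactly when they are all nonzero. By (4) and the change of variables formula, $b$ contributes
$$q^{-(m-|T_b|)}\prod_{e\in T_b}\int_{\pi\mathfrak o\setminus\{0\}}|x|^{\ell_e(u)-1}\,dx\tag{5}$$
to $I_{\mathfrak o}(u)$. For real $\ell$, the integral
$$\int_{\pi\mathfrak o\setminus\{0\}}|x|^{\ell-1}\,dx=(1-q^{-1})\sum_{j\ge1}q^{-j\ell}$$
equals $q^{-1}(q-1)/(q^\ell-1)$ if $\ell>0$, and is infinite otherwise.

Each $E_e$ has a point over a finite extension of $k$. Completing at a prime not dividing $M$ and reducing, we find a good $\mathfrak o$ with $E_e(\mathbb F_q)\ne\varnothing$. Finiteness of (5) for this ring forces $\ell_e(u)>0$.

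Summing (5) over $b$ now gives, for every good $\mathfrak o$,
$$I_{\mathfrak o}(u)=q^{-m}\sum_{b\in Y(\mathbb F_q)}\prod_{e\in T_b}\frac{q-1}{q^{\ell_e(u)}-1}=q^{-m}\sum_{b\in Y(\mathbb F_q)}\prod_{e\in T_b}\Bigl(1+\frac{q-q^{\ell_e(u)}}{q^{\ell_e(u)}-1}\Bigr).$$
Expand the last product. Since $S\subseteq T_b$ exactly when $b\in E_S(\mathbb F_q)$, this is the stated formula. ∎

## 4. Proof of the Theorem

Apply Proposition 3 to the one-element tuples $(\det g_a)$, with exponents $s_a-n_a$, and to the tuple $(1,F(g))$, with exponent $-2\sigma$. By Lemma 2, for real $s_a\ge n_a$ the integral is finite for all good $\mathfrak o$ and equals $\mu(1+q^{-\sigma})\zeta_{V(\mathfrak o)}(\mathbf s)$. Therefore
$$\zeta_{V(\mathfrak o)}(\mathbf s)=\frac1{\mu\,(1+q^{-\sigma})}\sum_{S\subseteq T}q^{-m}\,|E_S(\mathbb F_q)|\prod_{e\in S}\frac{q-z_e}{z_e-1},\qquad z_e=q^{\ell_e}.\tag{6}$$

Here $\ell_e$ is an affine-linear function of $\mathbf s$ with integer coefficients. It is not identically zero, because it is positive when all $s_a\ge n_a$. So $z_e$ is a nontrivial Laurent monomial in $q$ and the $t_a$, with exponents independent of $\mathfrak o$. By the identity theorem, (6) holds identically in $\mathbf t$. It is thus a formula of Denef type.

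Now apply $q\to q^{-1}$. We have
$$\frac{q^{-1}-z_e^{-1}}{z_e^{-1}-1}=q^{-1}\,\frac{q-z_e}{z_e-1}.$$
Together with (2), this shows that each summand in (6) is multiplied by
$$q^{2m}\cdot q^{-(m-|S|)}\cdot q^{-|S|}=q^m.$$
Since $1-q^i=-q^i(1-q^{-i})$, the factor $\mu$ is multiplied by $(-1)^nq^{\sum_a\binom{n_a+1}2}$. The factor $1+q^{-\sigma}$ is multiplied by $q^\sigma$. Altogether, $\zeta_{V(\mathfrak o)}(\mathbf s)$ is multiplied by
$$(-1)^n\,q^{\,\sum_an_a^2-\sum_a\binom{n_a+1}2-\sigma}=(-1)^n\,q^{\sum_a\binom{n_a}2-\sigma}.\qquad∎$$

**Remark.** The representation enters the argument only through Lemma 1, so the same proof also gives Voll's theorem on subrings [V1, Theorem A]. Given a bilinear product on $\mathcal O^n$, take $G=\mathrm{GL}_n$, $\gamma=\pi\,\mathrm{Id}$, $\sigma=ns$, and
$$F(g)=\Bigl(g,\ \bigl(g^{-1}(g^{(i)}\cdot g^{(j)})\bigr)_{i,j}\Bigr),$$
where $g^{(i)}$ is the $i$-th column of $g$. Then $g\mathfrak o^n$ is a subalgebra of $\mathfrak o^n$ exactly when $\|F(g)\|\le1$, and $F(\gamma g)=\pi F(g)$. So for good $\mathfrak o$, the operation $q\to q^{-1}$ multiplies the subalgebra zeta function by $(-1)^nq^{\binom n2-ns}$.
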